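\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\BMP}{\mathscr B}
\newcommand{\MG}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\Par}{\mathscr E}
\newcommand{\rk}{\underline{\mathrm{rk}}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\ev}[1]{\langle #1\rangle}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{quest}{Question}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}
\title{The growth of the exceptional primes for canonical sheaves on Bruhat graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider all Schubert varieties of dimension at most $d$ in Kac--Moody flag varieties whose Cartan matrix has entries at least $-M$. We prove that the least characteristic in which the stalks of all their parity sheaves are given by Kazhdan--Lusztig polynomials is $(M+1)^{\Theta(d^2)}$. The same holds for the canonical sheaves on their Bruhat graphs. In simply laced type, every prime up to $2^{cd^2}$ is thus a torsion prime in dimension $d$, and the exponent $d^2$ is optimal.
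\end{abstract}
\maketitle

\section{Introduction}

Let $\W$ be the Weyl group of a symmetrisable Kac--Moody algebra. The polynomials $P_{y,w}$ of Kazhdan and Lusztig (\cite{KL}) record the rational local intersection cohomology of the Schubert variety $X_w$. Braden and MacPherson (\cite{BM}) showed how to recover this cohomology from the Bruhat graph of $[e,w]$, labelled by roots, through a \emph{canonical sheaf} $\BMP_w$. Their algorithm can be run over any field $k$. If the labels at each vertex stay pairwise independent over $k$ (the \emph{GKM condition}), then by Fiebig and Williamson (\cite{FW}) it returns the stalks of the parity sheaves of \cite{JMW}.

Following Fiebig (\cite{F1}), Lanini asks in \cite[Question 4.1]{La} in which characteristics the graded rank of $\BMP_w^y$ equals $P_{y,w}$. For affine Weyl groups this is the problem behind Lusztig's modular character formula, and Fiebig gave a very large sufficient bound (\cite{F2}). In the other direction, Williamson proved that for $GL_n$ the equality fails for primes exponentially large in $n$ (\cite{W1}, \cite{W2}). Recently Goertzen, Lacabanne, Tubbenhauer and Vaz showed that it fails for \emph{every} prime up to $e^{cn}$ (\cite{GLTV}). They also proved that almost all primes $p$ require rank at least of order $\sqrt{\log p}$, and suggested that this quadratic exponent is attained along a sequence of primes.

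We study the question in the Kac--Moody generality of \cite{La}. Here the natural measures of size are the length of $w$ and the entries of the Cartan matrix. Call a prime $p$ \emph{$(d,M)$-exceptional} if there are a Cartan matrix with entries at least $-M$ and an element $w$ of length at most $d$ whose parity sheaf in characteristic $p$ has a stalk not given by the Kazhdan--Lusztig polynomial.

\vspace{2mm}
\textbf{Question \ref{quest}.} \emph{How large is the least prime which is not $(d,M)$-exceptional?}
\vspace{2mm}

The GKM condition holds as soon as $p>(M+1)^{2d}$ (Lemma \ref{lem_GKM}). The lower bounds quoted above are exponential in the rank, hence also no more than exponential in $d$. The true answer is much larger.

\vspace{2mm}
\textbf{Theorem \ref{thm_lower}.} \emph{Let $M\geq1$ and $d\geq 1180$. Every prime $p\leq (M+1)^{d^2/5000}$ is $(d,M)$-exceptional, and the Cartan matrix can be taken to be symmetric.}
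\vspace{2mm}

Up to the constant in the exponent, this cannot be improved.

\vspace{2mm}
\textbf{Theorem \ref{thm_upper}.} \emph{There is an absolute constant $C$ such that, for all $d,M\geq1$, at most $(M+1)^{Cd^2}$ primes are $(d,M)$-exceptional.}
\vspace{2mm}

The answer to Question \ref{quest} is therefore $(M+1)^{\Theta(d^2)}$. In simply laced type it is $2^{\Theta(d^2)}$, which eventually exceeds every power of $d!$.

The Dynkin diagrams used in Theorem \ref{thm_lower} depend on $p$. The theorem does not improve the known bounds for finite or affine Weyl groups, and it does not settle the suggestion of \cite{GLTV} for $GL_n$. Nor do we determine the size of the \emph{largest} exceptional prime.

The lower bound uses a Bott--Samelson map with a smooth fibre, on which the intersection form is multiplication by an Euler class. This mechanism comes from Braden's examples in \cite{WB} and from \cite{W2}. Our fibre is a product of projective lines. The entries of its intersection forms are at most $(dM)^d$, far below the primes we want, so $p$ has to appear in a determinant. The new ingredient is a way of feeding about $d$ integers, each with about $d$ digits, into a single form at a total cost of $O(d)$ in length. The determinant then contains a sum of fractions whose numerators we can choose freely, and we make this sum vanish modulo $p$.

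The upper bound comes from counting prime divisors of minors, as in \cite{F2} and \cite{GLTV}. We apply this idea directly to the Braden--MacPherson algorithm.

\subsection*{Structure of the paper} Section 2 collects what we need on canonical sheaves and parity sheaves. In Section 3 we reduce the lower bound to a problem on products of linear forms, which is solved in Section 4. The upper bound is proved in Section 5.

\section{Braden--MacPherson sheaves}

\subsection{Bruhat graphs} Let $A$ be a symmetrisable generalised Cartan matrix, with root lattice $Q$, Weyl group $\W$ and length function $\ell$. We say that $A$ is \emph{$M$-bounded} if all its entries are at least $-M$, where $M\geq1$ is an integer.

For $w\in\W$, the \emph{Bruhat graph} $\MG_w$ has vertex set $[e,w]$. It has an edge $E:x\to s_\alpha x$, with label $l(E)=\alpha\in Q$, whenever $\alpha$ is a positive real root and $x<s_\alpha x\leq w$. (In \cite{La} the labels are coroots, which amounts to transposing $A$.) For a field $k$, we call $(\MG_w,k)$ a \emph{GKM-pair} if any two edges with a common vertex have linearly independent labels in $Q\otimes k$.

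\begin{lem}\label{lem_GKM}
Let $A$ be $M$-bounded and $\ell(w)\leq d$. Then all labels of $\MG_w$ have height at most $(M+1)^d$, and $(\MG_w,\FF_p)$ is a GKM-pair for every prime $p>(M+1)^{2d}$.
\end{lem}
\begin{proof}
The label of an edge ending in $z$ is an inversion of $z$. It is therefore obtained from a simple root by fewer than $d$ simple reflections, passing through positive roots only. Each reflection multiplies the height by at most $M+1$.

Two edges at the same vertex carry distinct positive real roots, and these are not proportional. So their coordinate vectors have a non-zero $2\times2$ minor, of absolute value at most $(M+1)^{2d}$.
\end{proof}

\subsection{The canonical sheaf}\label{ssec_BMP} Let $S_k=\mathrm{Sym}(Q\otimes k)$, graded by polynomial degree. The canonical sheaf $\BMP=\BMP_w$ on $\MG_w$ is built from the top down, starting with $\BMP^w=S_k$.

Suppose it is known on $\{>x\}$. For each edge $E:x\to y$ put $\BMP^E=\BMP^y/l(E)\BMP^y$. Let $\BMP^{\delta x}$ be the image of the sections over $\{>x\}$ in $\bigoplus_{E:x\to y}\BMP^E$. Then $\BMP^x\to\BMP^{\delta x}$ is chosen to be a graded projective cover, and its components are the restriction maps.

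Up to isomorphism the result does not depend on the choices. We write $\rk\,\BMP^y_w=\sum_j n_jq^j$, where $n_j$ is the number of generators of $\BMP_w^y$ of degree $j$.

\subsection{Parity sheaves}\label{ssec_parity} Let $G\supset B$ be the complex Kac--Moody group of $A$ and its Borel subgroup. Let $\Par_w(k)$ be the indecomposable parity sheaf with support $X_w\subset G/B$ (\cite[\S4.1]{JMW}), and put
\[
P^k_{y,w}(q)=\sum_j\dim\mathcal H^{2j-\ell(w)}(\Par_w(k))_y\;q^j .
\]
We use the following known results.

\begin{itemize}
\item[(P1)] $P^{\QQ}_{y,w}=P_{y,w}$ (\cite[Chapter 12]{Ku}, \cite{JMW}).
\item[(P2)] If $(\MG_w,k)$ is a GKM-pair, then $\rk\,\BMP_w^y=P^k_{y,w}$ (\cite{BM} in characteristic zero, \cite{FW} in general).
\item[(P3)] Let $\pi:\widetilde X\to G/B$ be the Bott--Samelson map of a word of length $d$. Each fibre of $\pi$ is paved by at most $2^d$ affine spaces. The complex $\pi_*k[d]$ is a direct sum of shifts of sheaves $\Par_z(k)$ with $\ell(z)\leq d$. If the word is a reduced expression of $w$, then $\Par_w(k)$ is a summand (\cite[\S4.1]{JMW}).
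\item[(P4)] Let $F=\pi^{-1}(y)$, and let $\widetilde N$ be the preimage of a normal slice to the Schubert cell at $y$. The graded multiplicity of $\Par_y(k)$ in $\pi_*k[d]$ is the graded rank over $k$ of the intersection form on $H_\bullet(F)$, computed in the smooth variety $\widetilde N$ (\cite[\S3]{JMW}).
\end{itemize}

If $F$ is smooth, Poincar\'e duality turns the form in (P4) into
\begin{equation}\label{eq_euler}
H^\bullet(F)\times H^\bullet(F)\to\ZZ,\qquad (f,g)\mapsto\int_F fg\,\mathrm{eu},
\end{equation}
where $\mathrm{eu}$ is the Euler class of the normal bundle of $F$ in $\widetilde N$.

\begin{defin}
A prime $p$ is \emph{$(d,M)$-exceptional} if $P^{\FF_p}_{y,w}\neq P_{y,w}$ for some $M$-bounded $A$ and some $y\leq w$ in $\W$ with $\ell(w)\leq d$.
\end{defin}

For $p>(M+1)^{2d}$, Lemma \ref{lem_GKM} and (P2) allow us to replace $P^{\FF_p}_{y,w}$ by $\rk\,\BMP^y_w$ in this definition.

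\begin{quest}\label{quest}
How large is the least prime which is not $(d,M)$-exceptional?
\end{quest}

\section{Systems of linear forms}

Fix $M\geq1$. Let $\Lambda=\ZZ[x_1,\dots,x_m]/(x_1^2,\dots,x_m^2)$, with homogeneous components $\Lambda_i$. For $f\in\Lambda$, let $\int f$ be the coefficient of $x_1\cdots x_m$ in $f$.

\begin{defin}
A linear form in $\Lambda_1$ is \emph{admissible} if its coefficients lie in $\{0,\dots,M\}$. A \emph{system} is a list $l_1,\dots,l_r$ of admissible forms. Its \emph{dimension} is $m-r$ and its \emph{length} is $2m+r$. We put
\[
\ev f=\int l_1\cdots l_r\,f\qquad(f\in\Lambda).
\]
\end{defin}

We write $f\sim g$ if $\ev{(f-g)h}=0$ for all $h\in\Lambda$. The elements $f\sim0$ form an ideal, and this ideal can only grow when a form is appended to the system.

\subsection{From systems to Schubert varieties}

\begin{prop}\label{prop_system}
Suppose that, for some system of length at most $d$ and some $i$, the pairing
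\[
\Lambda_i\times\Lambda_{m-r-i}\to\ZZ,\qquad(f,g)\mapsto\ev{fg}
\]
has smaller rank over $\FF_p$ than over $\QQ$. Then $p$ is $(d,M)$-exceptional, for a symmetric Cartan matrix.
\end{prop}
\begin{proof}
Write $l_a=\sum_jc_{aj}x_j$. Let $A$ be the symmetric Cartan matrix with nodes $I=\{t_1,\dots,t_m\}$ and $J=\{s_1,\dots,s_r\}$, with entry $-c_{aj}$ between $s_a$ and $t_j$, and with no bonds inside $I$ or inside $J$. It is $M$-bounded. The corresponding parabolic subgroups satisfy $P_I/B=(\mathbb P^1)^m$, $P_J/B=(\mathbb P^1)^r$ and $P_I\cap P_J=B$.

The word $t_1\cdots t_m\,s_1\cdots s_r\,t_1\cdots t_m$ has length $2m+r\leq d$. Its Bott--Samelson map is
\[
\pi:\widetilde X=P_I\times^BP_J\times^BP_I/B\to G/B,\qquad [g,h,g']\mapsto ghg'B .
\]
We have $ghg'\in P_I$ if and only if $h\in B$. Hence
\[
\pi^{-1}(P_I/B)=P_I\times^BP_I/B\cong P_I/B\times P_I/B,
\]
and $\pi$ restricts to the second projection.

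This subvariety is the preimage of $P_I\times^BB/B$ under the smooth map $\widetilde X\to P_I\times^BP_J/B$. So its normal bundle is pulled back from the first factor $P_I/B$, where it is the bundle associated with the tangent space of $P_J/B$ at the base point. That $B$-module has weights $-\alpha_{s_1},\dots,-\alpha_{s_r}$. Under the identification $H^\bullet(P_I/B,\ZZ)=\Lambda$, the line bundle of weight $\alpha_{s_a}$ has first Chern class
\[
\pm\sum_j\langle\alpha_{s_a},\alpha_{t_j}^\vee\rangle x_j=\mp l_a .
\]

Let $y=t_1\cdots t_m$. The fibre $F=\pi^{-1}(y)$ is the first factor $P_I/B$. The cell of $y$ is open in $P_I/B$, and near $y$ the map $\pi$ is the product of this cell with the map from $\widetilde N$ to the slice. So the normal bundle of $F$ in $\widetilde N$ is the restriction of the bundle just described. Its Euler class is $\pm l_1\cdots l_r$, and \eqref{eq_euler} is the pairing $\pm\ev{fg}$. By (P4), the graded multiplicities of $\Par_y$ in $\pi_*\QQ$ and in $\pi_*\FF_p$ differ.

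By (P3), the stalks of $\pi_*k$ have graded dimensions independent of $k$. These dimensions, together with the unitriangular matrix $(P^k_{x,z})_{\ell(z)\leq d}$, determine all the multiplicities. Hence this matrix is not the same for $\QQ$ and for $\FF_p$, and (P1) gives the claim.
\end{proof}

\begin{rem}
The system consisting of the single form $x_1+x_2+x_3$ has a pairing of determinant $2$ on $\Lambda_1$. This is Braden's example in type $D_4$ (\cite[Appendix]{WB}).
\end{rem}

\subsection{Blowing up}

\begin{defin}
Let $l$ be an admissible form. The \emph{blow-up} of a system along $l$ is obtained by adding a new variable $z$ and appending the form $l+z$. We call $E=l-z$ the \emph{exceptional class}.
\end{defin}

A blow-up preserves the dimension and adds $3$ to the length. The exceptional class may replace $z$ in a $\ZZ$-basis of the linear forms. The operation imitates the blow-up of the base locus of a pencil in $|l|$, and the next lemma is the usual formula for its intersection numbers.

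\begin{lem}\label{lem_blowup}
Let $\ev{\ }'$ be the functional of the blow-up. For $f$ in the old variables and $j\geq0$,
\begin{equation}\label{eq_blowup}
\ev{fE^j}'=(1-j)\ev{fl^j}.
\end{equation}
All relations $f\sim g$ remain valid after blowing up. If $l^2\sim0$, then $z\sim l$.
\end{lem}
\begin{proof}
For $f,g$ in the old variables, the coefficient of $z$ in $(l+z)(f+zg)$ is $f+lg$. Hence $\ev{f+zg}'=\ev{f+lg}$, and so relations persist. Since $E^j=l^j-jl^{j-1}z$, we obtain \eqref{eq_blowup}.

The new ring is spanned by the elements $f$ and $fE$. If $l^2\sim0$, then \eqref{eq_blowup} gives $\ev{fE}'=\ev{fE^2}'=0$ for all $f$, so $E\sim0$.
\end{proof}

The new functional extends the old one, and from now on we drop the prime.

\begin{lem}\label{lem_digits}
Let $U$ be one of the variables and $\lambda\geq1$. After $\lambda$ blow-ups, all with exceptional class $\sim0$, the following holds: for every integer $0\leq a<(M+1)^\lambda$ there is an admissible form in the $\lambda$ new variables which is $\sim aU$.
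\end{lem}
\begin{proof}
For $j=0,\dots,\lambda-1$, blow up along $U+M(z_0+\dots+z_{j-1})$ and call the new variable $z_j$. By induction this form is $\sim(M+1)^jU$. Its square is then $\sim0$, so $z_j\sim(M+1)^jU$ by Lemma \ref{lem_blowup}. Now expand $a$ in base $M+1$.
\end{proof}

The same $\lambda$ variables serve for all values of $a$. This sharing is the source of the exponent $d^2$.

\begin{lem}\label{lem_quadratic}
Blow up a system of dimension $3$ successively along forms $g_1,\dots,g_K$ in the original variables, with exceptional classes $E_1,\dots,E_K$. Let $H_0,D_0$ be linear forms in the original variables, and put
\[
H=H_0-\mu\sum_iE_i,\qquad D=D_0+\sum_ie_iE_i
\]
for scalars $\mu$ and $e_i$. Then
\[
\ev{HD^2}=\ev{H_0D_0^2}+\sum_i\Big(2\mu e_i\ev{D_0g_i^2}-e_i^2\ev{(H_0-2\mu g_i)g_i^2}\Big).
\]
\end{lem}
\begin{proof}
For $f$ in the original variables, repeated use of \eqref{eq_blowup} gives
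\[
\Big\langle f\prod_i E_i^{j_i}\Big\rangle=\prod_i(1-j_i)\,\Big\langle f\prod_i g_i^{j_i}\Big\rangle .
\]
So every monomial in which some $E_i$ has exponent one contributes zero. Apart from $H_0D_0^2$, the remaining terms of $HD^2$ are $e_i^2H_0E_i^2$, $-2\mu e_iD_0E_i^2$ and $-\mu e_i^2E_i^3$. They contribute $-e_i^2\ev{H_0g_i^2}$, $2\mu e_i\ev{D_0g_i^2}$ and $2\mu e_i^2\ev{g_i^3}$.
\end{proof}

\section{The lower bound}

This section is devoted to the following result.

\begin{theor}\label{thm_lower}
Let $M\geq1$ and $d\geq 1180$. Every prime $p\leq (M+1)^{d^2/5000}$ is $(d,M)$-exceptional, and the Cartan matrix can be taken to be symmetric.
\end{theor}

\subsection{A quadratic form containing a sum of fractions}

Let $(a_i,a'_i)$, for $i=1,\dots,K$, be pairs of positive integers. Assume that this multiset of pairs is stable under $(a,a')\mapsto(a',a)$. Let $\tau$ and $\lambda$ be integers with
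\begin{equation}\label{eq_size}
2K+\sum_ia_i\leq\tau<(M+1)^\lambda .
\end{equation}
Put $\kappa_i=6(\tau-2)(\tau-4)-4(a_i+a'_i)$. If no $\kappa_i$ vanishes, put
\begin{equation}\label{eq_Delta}
\Delta=-2\tau(\tau-2)+\sum_i(a_i+a'_i)+\sum_i\frac{4(a_i-a'_i)^2}{\kappa_i}.
\end{equation}

\begin{prop}\label{prop_Delta}
Let $p$ be an odd prime dividing none of $\tau-2$, $a_i$, $a'_i$, $\kappa_i$. If $\Delta\neq0$ and $\Delta\in p\ZZ_{(p)}$, then $p$ is $(9\lambda+9K+7,M)$-exceptional, for a symmetric Cartan matrix.
\end{prop}
\begin{proof}
\emph{The system.} Start with three variables $U_1,U_2,U_3$ and no forms. This system has dimension $3$ and length $6$. Put $\omega=U_1+U_2+U_3$, and perform three rounds of blow-ups.
\begin{itemize}
\item[(1)] Apply Lemma \ref{lem_digits} to each of $U_1$, $U_2$, $U_3$.
\item[(2)] Blow up $K$ times along $\omega$. Call the new variables $Y_i$ and the exceptional classes $E_i=\omega-Y_i$.
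\item[(3)] For each $i$, blow up along an admissible form $\sim a_iU_1+Y_i$ and along an admissible form $\sim a'_iU_2+Y_i$. Call the new variables $Z_i,Z'_i$ and the exceptional classes $F_i,F'_i$.
\end{itemize}
Let $\ev{\ }$ be the functional of the resulting system, which still has dimension $3$.

Put $h=\tau-2K$ and $a=\sum a_i=\sum a'_i$. By \eqref{eq_size} and Lemma \ref{lem_digits} there is an admissible form
\[
H\sim(h-a)U_1+(h-a)U_2+hU_3+\sum_i(Z_i+Z'_i).
\]
In terms of the exceptional classes,
\[
H\sim H_1-\sum_i(F_i+F'_i),\qquad\text{where }H_1=\tau\omega-2\sum_iE_i .
\]
Appending $H$ gives a system of dimension $2$ and length $6+3(3\lambda+3K)+1$. By Proposition \ref{prop_system}, it suffices to show that the quadratic form $\Phi(D)=\ev{HD^2}$ on $\Lambda_1$ has smaller rank over $\FF_p$ than over $\QQ$.

\emph{The form.} A $\ZZ$-basis of $\Lambda_1$ consists of $U_1,U_2,U_3$ and all the exceptional classes. Those of round (1) lie in the radical of $\Phi$, and we discard them. Write
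\[
D_0=u_1U_1+u_2U_2+u_3U_3,\quad D_1=D_0+\sum_ie_iE_i,\quad D=D_1+\sum_i(f_iF_i+f'_iF'_i).
\]
We have $\ev{\omega^3}=6$ and $\ev{U_j\omega^2}=2$. Lemma \ref{lem_quadratic}, applied to round (2) with $\mu=2$, gives
\begin{equation}\label{eq_round2}
\ev{H_1D_1^2}=2\tau(u_1u_2+u_1u_3+u_2u_3)+\sum_i\Big(8(u_1+u_2+u_3)e_i-6(\tau-4)e_i^2\Big).
\end{equation}
From \eqref{eq_blowup} we also get
\[
\varphi_i:=\ev{D_1U_1Y_i}=u_2+u_3+2e_i,\qquad \varphi'_i:=\ev{D_1U_2Y_i}=u_1+u_3+2e_i .
\]
Taking $D_1=H_1$ here gives $\ev{H_1U_1Y_i}=\ev{H_1U_2Y_i}=2(\tau-2)$.

Now $(a_iU_1+Y_i)^2=2a_iU_1Y_i$ and $(a_iU_1+Y_i)^3=0$, and likewise for $a'_iU_2+Y_i$. So Lemma \ref{lem_quadratic}, applied to round (3) with $\mu=1$, gives
\begin{equation}\label{eq_round3}
\Phi(D)=\ev{H_1D_1^2}+\sum_i4a_i\big(f_i\varphi_i-(\tau-2)f_i^2\big)+\sum_i4a'_i\big(f'_i\varphi'_i-(\tau-2)f_i'^2\big).
\end{equation}

\emph{Completing squares.} We work over $\ZZ_{(p)}$ with the form $(\tau-2)\Phi$, which has the same ranks as $\Phi$. The coefficients of $f_i^2$ and $f_i'^2$ are units, so these variables split off orthogonally. By \eqref{eq_round3}, what remains is
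\[
(\tau-2)\ev{H_1D_1^2}+\sum_i\big(a_i\varphi_i^2+a'_i\varphi_i'^2\big).
\]
By \eqref{eq_round2}, this form has no terms $e_ie_j$ with $i\neq j$, and the coefficient of $e_i^2$ is the unit $-\kappa_i$. So the $e_i$ split off as well, leaving the ternary form
\begin{multline*}
\Psi=2\tau(\tau-2)(u_1u_2+u_1u_3+u_2u_3)+\sum_i\big(a_i(u_2+u_3)^2+a'_i(u_1+u_3)^2\big)\\
+\sum_i\frac4{\kappa_i}\Big(2(\tau-2)(u_1+u_2+u_3)+a_i(u_2+u_3)+a'_i(u_1+u_3)\Big)^2 .
\end{multline*}

The symmetry of the multiset of pairs makes $\Psi$ invariant under $u_1\leftrightarrow u_2$. As $p$ is odd, the vector $(1,-1,0)$ therefore spans an orthogonal direct summand, and $\Psi(1,-1,0)=\Delta$. This summand has rank one over $\QQ$ and rank zero over $\FF_p$. The ranks of the other summands cannot increase modulo $p$, so the rank of $\Phi$ drops.
\end{proof}

\subsection{An arithmetic lemma}

\begin{lem}\label{lem_fractions}
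Let $b>n\geq1$ be integers, and let $p$ be a prime with
\[
b<p\leq\frac{(b-1)(b-2)\cdots(b-n)}{(n-1)!}.
\]
Then every residue modulo $p$ is represented by a sum $\sum_{j=1}^n\nu_j/(b-j)$ of value less than $n+1$, with integers $0\leq\nu_j<(n+1)b$.
\end{lem}
\begin{proof}
Let $L=\mathrm{lcm}(b-1,\dots,b-n)$, so that $p\nmid L$. The fractions $1/(b-j)$ generate the group $L^{-1}\ZZ$. This group contains
\[
\sum_{j=1}^n(-1)^{n-j}\binom{n-1}{j-1}\frac1{b-j}=\frac{(n-1)!}{(b-1)\cdots(b-n)},
\]
whence $L\geq p$. So the given residue is represented by $X/L$ for some integer $X$ with $nL\leq X<(n+1)L$.

Write $X/L=\nu_0+\sum_{j=1}^n\nu_j/(b-j)$ with $\nu_0\in\ZZ$ and $0\leq\nu_j<b-j$. Then $0<\nu_0\leq n$. To finish, replace $\nu_1$ by $\nu_1+\nu_0(b-1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_lower}}

Put $n=\lfloor d/118\rfloor$ and $N=(M+1)^n$. Then $n\geq10$ and $n\geq d/130$, so
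\[
p\leq(M+1)^{4n^2}=N^{4n},\qquad N\geq2^n\geq6n(n+1)+1 .
\]

\subsubsection{Small primes} Suppose that $p\leq2N^5$. Start with one variable $U$ and no forms. Apply Lemma \ref{lem_digits} with $\lambda=6n$, and append an admissible form $\sim pU$. This system has dimension $0$ and length $18n+3\leq d$. Its pairing on $\Lambda_0$ is the $1\times1$ matrix $(p)$, so Proposition \ref{prop_system} applies.

\subsubsection{Large primes} Suppose that $2N^5<p\leq N^{4n}$. Put
\[
\lambda=5n,\quad K=8n,\quad\tau=4N^4+2,\quad b=N(2N^4-1),\quad\sigma_j=6N^3j\quad(1\leq j\leq n),
\]
and
\[
\Delta_0=-2\tau(\tau-2)+16\sum_j\sigma_j .
\]

We have $N^5\leq b-n$, $b<2N^5<p$ and $(n-1)!\leq N^n$, so Lemma \ref{lem_fractions} applies. It provides integers $0\leq\nu_j<(n+1)b$ such that
\begin{equation}\label{eq_choice}
\sum_j\frac{\nu_j}{b-j}\equiv-\frac{3N^3}2\Delta_0\pmod p,\qquad\sum_j\frac{\nu_j}{b-j}<n+1 .
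\end{equation}

By Lagrange's theorem, write $\nu_j=\xi_{j1}^2+\dots+\xi_{j4}^2$. Since $\nu_j<2(n+1)N^5<36N^6\leq\sigma_j^2$, we have $|\xi_{jc}|<\sigma_j$. For the $K=8n$ pairs $(a_i,a'_i)$ we take
\[
(\sigma_j+\xi_{jc},\ \sigma_j-\xi_{jc})\quad\text{and}\quad(\sigma_j-\xi_{jc},\ \sigma_j+\xi_{jc})\qquad(1\leq j\leq n,\ 1\leq c\leq4).
\]
This is a symmetric multiset of pairs of positive integers. Condition \eqref{eq_size} holds, because
\[
2K+\sum_ia_i=16n+24n(n+1)N^3\leq4N^4<\tau<N^5=(M+1)^\lambda .
\]

For a pair belonging to the index $j$ we find
\[
\kappa_i=48N^4(2N^4-1)-8\sigma_j=48N^3(b-j).
\]
As $p>2N^5$, it divides none of $2$, $\tau-2$, $a_i$, $a'_i$, $\kappa_i$. The eight pairs belonging to $j$ satisfy $\sum4(a_i-a'_i)^2=32\nu_j$, so \eqref{eq_Delta} becomes
\[
\Delta=\Delta_0+\frac2{3N^3}\sum_j\frac{\nu_j}{b-j}.
\]

By \eqref{eq_choice}, $\Delta\in p\ZZ_{(p)}$. Moreover $16\sum_j\sigma_j=2\sum_ia_i\leq2\tau$, and hence
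\[
\Delta<-2\tau(\tau-2)+2\tau+1<0 .
\]
Finally, $9\lambda+9K+7=117n+7\leq d$. Proposition \ref{prop_Delta} now shows that $p$ is $(d,M)$-exceptional. \qed

\begin{cor}
Let $p$ be a prime with $(M+1)^{2d}<p\leq(M+1)^{d^2/5000}$. There are a symmetric $M$-bounded Cartan matrix and $y\leq w$ with $\ell(w)\leq d$ such that $(\MG_w,\FF_p)$ is a GKM-pair and $\rk\,\BMP_w^y\neq P_{y,w}$ over $\FF_p$.
\end{cor}
\begin{proof}
The inequalities force $d>1180$. Combine Theorem \ref{thm_lower}, Lemma \ref{lem_GKM} and (P2).
\end{proof}

\section{The upper bound}

\begin{theor}\label{thm_upper}
There is an absolute constant $C$ such that, for all $d,M\geq1$, at most $(M+1)^{Cd^2}$ primes are $(d,M)$-exceptional.
\end{theor}

We run the algorithm of \S\ref{ssec_BMP} over $\QQ$, and count the primes modulo which one of its steps degenerates.

\subsection{Integral models}

Fix an $M$-bounded $A$ and an element $w$ with $\ell(w)\leq d$. The labels of $\MG_w$ involve at most $d$ simple roots. Adjoining further variables to $S_k$ does not change graded ranks, so we may assume that $Q$ has rank at most $d$.

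Call a field \emph{large} if it is $\QQ$, or $\FF_p$ with $p>(M+1)^{2d}$. By Lemma \ref{lem_GKM}, (P2) and (P3), over a large field
\begin{equation}\label{eq_apriori}
\text{each }\BMP_w^x\text{ has at most }2^d\text{ generators, all of degree at most }d .
\end{equation}

The graph $\MG_w$ has at most $2^d$ vertices and at most $4^d$ edges, and there are at most $4^d$ monomials of degree at most $d$. Consequently all the matrices below have at most $R=2^{8d}$ rows and columns.

\begin{defin}
A \emph{model} on an upper set $\Omega\subseteq[e,w]$ consists of a graded free $\mathrm{Sym}(Q)$-module $T^x$ with a homogeneous basis for each $x\in\Omega$, and a graded map $\rho_{xy}:T^x\to T^y$ for each edge $x\to y$ in $\Omega$. The model has \emph{height at most} $\eta$ if $R$, the coefficients of all labels of $\MG_w$ and the integer coefficients of all the $\rho_{xy}$ are at most $\eta$ in absolute value.
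\end{defin}

Over a field $k$, a model defines a sheaf on $\Omega$. Its stalks are the $T^x\otimes k$, and its module on an edge $E:x\to y$ is $(T^y/l(E)T^y)\otimes k$. The restriction maps are induced by $\rho_{xy}$ and by the identity of $T^y$. We say that the model is \emph{correct over $k$} if this sheaf is isomorphic to $\BMP_w|_\Omega$.

\begin{lem}\label{lem_step}
Suppose we have a model of height at most $\eta$ on $\{x:\ell(x)>i\}$ which is correct over $\QQ$. It extends to a model of height at most $\eta^{2R}$ on $\{x:\ell(x)\geq i\}$ with the following property.

There are non-zero integers of absolute value at most $\eta^{4R^2}$, at most $2(d+1)$ of them for each new vertex, such that the extension is correct over every large field in which these integers are non-zero and over which the given model is correct.
\end{lem}
\begin{proof}
Fix a vertex $x$ of length $i$ and a degree $0\leq j\leq d$. The sections of degree $j$ over $\{>x\}$ are the tuples $(m_y)$ which occur in solutions of the linear system
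\[
\rho_{yz}(m_y)-m_z=l(E)\,v_E\qquad(E:y\to z,\ y>x).
\]
The unknowns are $m_y\in T^y\otimes k$ of degree $j$ and $v_E\in T^z\otimes k$ of degree $j-1$. In monomial bases, the matrix of this system has integer entries of absolute value at most $\eta$.

Choose a non-zero minor of maximal size. Cramer's rule gives a basis of the rational solutions which consists of integer vectors with entries at most $(R\eta)^R\leq\eta^{2R}$. These vectors remain a basis of the solutions over every field in which the minor is non-zero.

Let $I_j$ be the list of their images in $\bigoplus_{x\to y}T^y$. Let $J_j$ be the list consisting of
\begin{itemize}
\item the products of the members of $I_{j-1}$ with the simple roots, and
\item for each edge $E:x\to y$, the products of $l(E)$ with the monomial basis vectors of $T^y$ of degree $j-1$.
\end{itemize}
Let $k$ be a field over which the given model is correct and in which the chosen minors are non-zero. Then the degree $j$ part of $\BMP^{\delta x}/S_k^+\BMP^{\delta x}$ is
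\begin{equation}\label{eq_quotient}
\mathrm{span}_k(I_j\cup J_j)\,/\,\mathrm{span}_k(J_j).
\end{equation}

Choose a basis of $\mathrm{span}_\QQ(J_j)$ inside $J_j$. Complete it to a basis of $\mathrm{span}_\QQ(I_j\cup J_j)$ by a subset $I'_j$ of $I_j$. Choose a non-zero maximal minor of the resulting family of vectors; its absolute value is at most $(R\eta^{2R})^R\leq\eta^{4R^2}$.

If this second minor is non-zero in $k$, the family stays independent over $k$. Neither of the two spans can have larger dimension over $k$ than over $\QQ$. So $I'_j$ maps to a basis of \eqref{eq_quotient}.

Let $T^x$ be free on $I'_0\cup\dots\cup I'_d$, and let the $\rho_{xy}$ be given by the components of these vectors. By \eqref{eq_apriori}, over a large field $\BMP^{\delta x}$ needs no generators of degree above $d$. Hence $T^x\otimes k\to\BMP^{\delta x}$ is a projective cover, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm_upper}}

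The model $T^w=\mathrm{Sym}(Q)$ on $\{w\}$ is correct over every field. By Lemma \ref{lem_GKM} it has height at most $\eta_0=(M+1)^{8d}$. We apply Lemma \ref{lem_step} at most $d$ times. This gives a model on $[e,w]$, together with at most $2(d+1)2^d$ non-zero integers, each of absolute value at most $\eta_0^{(2R)^{d+1}}$.

If $p>(M+1)^{2d}$ divides none of these integers, the model is correct over both $\QQ$ and $\FF_p$. Then $P^{\FF_p}_{y,w}=P_{y,w}$ for all $y$, by (P1) and (P2). The number of primes dividing one of the integers is at most
\[
2(d+1)2^d\cdot(2R)^{d+1}\cdot8d\log_2(M+1)=(M+1)^{O(d^2)}.
\]

It remains to let $A$ and $w$ vary. If $s_{i_1}\cdots s_{i_\ell}$ is a reduced expression of $w$, the labelled graph $\MG_w$ is determined by the $\ell\times\ell$ matrix $(A_{i_ai_b})$. Its entries lie in $\{2,0,-1,\dots,-M\}$, so there are at most $(d+1)(M+2)^{d^2}$ graphs to consider. Summing over them, and adding the primes up to $(M+1)^{2d}$, proves the theorem. \qed

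\begin{cor}
There is an absolute constant $C'$ such that, for $d\geq1180$ and $M\geq1$, the least prime $p(d,M)$ which is not $(d,M)$-exceptional satisfies
\[
(M+1)^{d^2/5000}<p(d,M)\leq(M+1)^{C'd^2}.
\]
\end{cor}
\begin{proof}
The first inequality is Theorem \ref{thm_lower}. The second follows from Theorem \ref{thm_upper}, since the $t$-th prime is at most $(t+1)^2$.
\end{proof}

\end{document}
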